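\documentclass{webofc}
\usepackage[varg]{txfonts}
\begin{document}
\title{Heavy-flavor mesons and baryons from local color neutralization with an exact equilibrium limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{We construct a local color-neutralization model of heavy-flavor hadronization with three exact properties. Every heavy quark recombines, four-momentum is conserved in each recombination, and thermalized quarks give the statistical yields and Cooper--Frye spectra of hadrons with their physical masses, for any flow field and hadronization hypersurface. To our knowledge no earlier model has all three. For arbitrary off-equilibrium quarks we derive exact formulas for the radial and elliptic flow gained at hadronization and prove that the mean push along the flow grows with the hadron mass. Fragmenting the charm quarks with more than 4 GeV of energy in the fluid frame changes the equilibrium spectra only at the level of $10^{-6}$ per quark, and we show that a finite cutoff cannot make this error vanish. All results are analytic.}
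\maketitle

\section{Introduction}\label{Sec:intro}
A stochastic description of a particle in a medium must have the correct equilibrium state. For Brownian motion this requirement is the Einstein relation, which is routinely imposed on the transport of heavy quarks (HQ's) in the quark-gluon plasma. The same requirement applies to the last step of their evolution: thermalized quarks should turn into thermalized hadrons. Otherwise part of the distance between data and hydrodynamics, from which transport coefficients are inferred, is an artifact of the hadronization model. The choice of this model is known to have a sizable effect~\cite{Rapp18,Zhao24}.

In the local color-neutralization (LCN) model of Beraudo \emph{et al.}~\cite{LCN,LCNproc} each HQ joins a thermal antiquark or diquark from its own fluid cell, and the resulting cluster decays. Their simulations give enhanced baryon production, fragmentation fractions almost independent of centrality and transport coefficients, and a gain of collective flow that grows with the hadron mass. The model has since been applied to proton-proton collisions~\cite{LCNpp} and included in the Hybrid Model~\cite{Hybrid}. It conserves four-momentum and the number of HQ's, but nothing in it enforces the equilibrium limit.

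That limit is the main virtue of the resonance recombination model~\cite{RRM}, extended by He and Rapp to baryons and to space-momentum correlations (SMC's)~\cite{HeRapp}. There, however, the recombination probability is normalized to one for a quark at rest and decreases with momentum, and the remaining quarks are fragmented. The equilibrium mapping therefore concerns only the recombined component. The same normalization is used in energy-conserving coalescence~\cite{Cao}, and both schemes are still supplemented by fragmentation in the latest calculations~\cite{Fu}. In coalescence models it is difficult to obtain unit probability even at rest~\cite{Song}.

Here we obtain unit probability, four-momentum conservation and the equilibrium limit together. We keep the LCN idea of drawing the momentum supplied by the medium in the fluid frame, independently of the HQ. We apply it to the net momentum given to the hadron, and we show that equilibrium then selects exactly one distribution for this momentum.

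\section{The model}\label{Sec:model}
Consider a fluid cell with four-velocity $u^\mu$ at the hadronization temperature $T=1/\beta$. Arrows denote three-vectors in its local rest frame (LRF). The HQ has mass $m$, momentum $\vec p$, energy $E_p$ and velocity $\vec v=\vec p/E_p$. The primary hadrons form a finite list of species $h$, each containing one HQ, with degeneracies $g_h$ and masses $M_h>m$. For them we write $\vec P$, $E_P$ and $\vec V$. Neglecting quantum statistics, we define
\begin{equation}
F_m(\vec p)=\frac{e^{-\beta E_p}}{4\pi m^2TK_2(\beta m)},\qquad
f_h=\frac{g_hM_h^2K_2(\beta M_h)}{\sum_{j}g_jM_j^2K_2(\beta M_j)},\qquad
r(R)=\frac{K_1(\beta R)}{K_2(\beta R)}.
\end{equation}
Here $F_m$ is the normalized thermal distribution and the $f_h$ are the fractions of statistical hadronization~\cite{SHM}. The thermal average of $m/E_p$ is $r(m)$.

Thermal quarks cross a surface element $d\sigma^\mu$ with the Cooper--Frye weight $F_m\,p\cdot d\sigma/E_p$~\cite{CF}. Dividing by $u\cdot d\sigma$ gives the distribution per quark, $(1+\vec a\cdot\vec v)F_m$, where $\vec a$ describes the tilt of the element relative to the flow. For $|\vec a|>1$ this weight is not positive and is understood, as usual, as a net flux.

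By a \emph{local rule} we mean a probability distribution ${\cal K}(h,\vec P|\vec p)$, normalized to one for every $\vec p$, which depends on the cell only through $u^\mu$ and $T$. It has the \emph{equilibrium limit} if
\begin{equation}\label{eq:limit}
\int d^3p\,(1+\vec a\cdot\vec v)\,F_m(\vec p)\,{\cal K}(h,\vec P|\vec p)
=f_h\,(1+\vec a\cdot\vec V)\,F_{M_h}(\vec P)\qquad\mbox{for all }\vec a .
\end{equation}
This condition is restrictive. Forgetting $\vec p$ and drawing a thermal hadron violates it, because the term $\vec a\cdot\vec V$ is lost.

The clusters of the original LCN model do not have the Cooper--Frye form either. With a thermal partner of momentum $k$, and before the rejection of clusters below threshold, the pairs have weight $(p\cdot d\sigma)(k\cdot u)\,e^{-\beta u\cdot(p+k)}\,d^3p\,d^3k/(E_pE_k)$. We average $p^\mu k^\nu$ over directions in the cluster rest frame, marked by a star. Clusters of mass $M_{\cal C}$ and momentum $P$ then have the invariant spectrum
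\begin{equation}
\left[\frac{E_p^*E_k^*-k_*^2/3}{M_{\cal C}^2}\,(P\cdot d\sigma)(P\cdot u)+\frac{k_*^2}{3}\,u\cdot d\sigma\right]e^{-\beta u\cdot P}
\end{equation}
up to normalization, instead of $(P\cdot d\sigma)\,e^{-\beta u\cdot P}$. The later steps of that algorithm are not designed to remove the difference.

In our model a HQ reaching the hypersurface undergoes three steps.
\begin{enumerate}
\item The species $h$ is drawn with probability $f_h$. This fixes the flavor of the partner, an antiquark for a meson or a diquark for a baryon. Its mass $m_l>0$ is arbitrary.
\item The hadron is put on its mass shell with momentum
\begin{equation}\label{eq:kick}
\vec P=\vec p+\vec q,\qquad \vec q=\sqrt{\tau}\,\vec\xi .
\end{equation}
Here $\vec\xi$ is a standard Gaussian vector. The independent variable $\tau$ is the first time at which the solution of
\begin{equation}\label{eq:sde}
dR=-\left[\beta\,r(R)+\frac{3}{2R}\right]dt+dW_t,\qquad R(0)=M_h,
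\end{equation}
reaches $R=m$, where $W_t$ is a standard Wiener process.
\item Let $q^\mu=P^\mu-p^\mu$. A null vector $n^\mu=(1,\vec n)$ with $q\cdot n>0$ is drawn as specified below, and the partner taken from the cell has momentum
\begin{equation}\label{eq:partner}
k^\mu=q^\mu+\omega\,n^\mu,\qquad \omega=\frac{m_l^2-q^\mu q_\mu}{2\,q\cdot n}.
\end{equation}
\end{enumerate}
The time $t$ is an auxiliary variable with the dimension of a squared mass. The distribution of $\tau$ does not depend on the quark, so it can be tabulated once for each species. The hadron distributions contain no parameters other than $T$, $m$ and the hadron spectrum.

We first check that step 3 is always possible and conserves four-momentum. One has $q\cdot(P+p)=M_h^2-m^2>0$. The future timelike vector $P+p$ is a positive combination of future null vectors, so $q\cdot n>0$ on a nonempty open set of directions. For any of them Eq.~(\ref{eq:partner}) gives $k^2=m_l^2$ and $k\cdot n=q\cdot n>0$. Hence the partner is on shell with positive energy, and
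\begin{equation}
p^\mu+k^\mu=P^\mu+\omega\,n^\mu,\qquad M_{\cal C}^2\equiv(p+k)^2=M_h^2+2\omega\,P\cdot n .
\end{equation}
A cluster heavier than the hadron ($\omega>0$) emits a massless quantum. A lighter one ($\omega<0$) absorbs a quantum from the medium, so no cluster is rejected. Such quanta serve the same bookkeeping purpose in Refs.~\cite{LCN,Norrbin}.

We draw $\vec n$ from the allowed set with weight $\omega^2e^{-\beta\max(\omega,0)}d\Omega$. At fixed $q^\mu$ this weight is bounded, and it is proportional to phase space times the Boltzmann factors of the incoming medium particles. If $q^\mu q_\mu=m_l^2$, no quantum is needed. None of the results below depends on how $\vec n$ is drawn.

We now compute the distribution $w_{m,M}(\vec q)$ generated by step 2 for a hadron of mass $M$. Its Fourier transform is
\begin{equation}\label{eq:char}
\hat w_{m,M}(\vec\lambda)=\frac{\psi(M)}{\psi(m)},\qquad
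\psi(R)=\frac{K_2(sR)}{K_2(\beta R)},\qquad s=\sqrt{\beta^2+\lambda^2}.
\end{equation}
The link between such Bessel ratios and first-passage times is classical, see Kent~\cite{Kent} and the related work~\cite{BN}. We give the short derivation for our case.

The function $Y_s(R)=R^2K_2(sR)$ obeys $Y_s'=-sR^2K_1(sR)$ and $Y_s''-3Y_s'/R=s^2Y_s$. Therefore $\psi=Y_s/Y_\beta$ satisfies
\begin{equation}
\frac12\psi''-\left[\beta\,r(R)+\frac{3}{2R}\right]\psi'=\frac{\lambda^2}{2}\,\psi .
\end{equation}
For $R\ge m$ the drift in Eq.~(\ref{eq:sde}) is smooth, bounded and smaller than a negative constant. Thus $\tau$ is positive and has a finite mean. Since $0<\psi\le1$, It\^o's formula shows that $e^{-\lambda^2t/2}\psi(R(t))$, stopped at $\tau$, is a bounded martingale. It follows that $\psi(M)=\psi(m)\langle e^{-\lambda^2\tau/2}\rangle$. By Eq.~(\ref{eq:kick}) the last average equals $\langle e^{i\vec\lambda\cdot\vec q}\rangle$, which proves Eq.~(\ref{eq:char}).

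Two consequences will be needed. Expanding Eq.~(\ref{eq:char}) to order $\lambda^2$ gives the variance of each component of $\vec q$,
\begin{equation}\label{eq:sigma}
\sigma^2=\langle\tau\rangle=T\left[M\,r(M)-m\,r(m)\right].
\end{equation}
Multiplying Fourier transforms gives the composition law
\begin{equation}\label{eq:semi}
w_{m,M}*w_{M,M'}=w_{m,M'}\qquad(m<M<M'),
\end{equation}
where $*$ denotes convolution. For $T\ll m,\,M-m$ the distribution becomes a Gaussian of variance $(M-m)T$. In this limit one recovers the LCN picture of a thermal partner of mass $M-m$.

\section{Results and discussion}\label{Sec:results}
Our main result is the following.

\emph{The rule ${\cal K}(h,\vec P|\vec p)=f_h\,w_{m,M_h}(\vec P-\vec p)$ satisfies Eq.~(\ref{eq:limit}) exactly, for all $T>0$, all $M_h>m>0$ and all $\vec a$. It is the only such rule in which the pair $(h,\vec P-\vec p)$ is independent of $\vec p$.}

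To prove it, start from $\int d^3p\,e^{-b\cdot p}/E_p=4\pi mK_1(m\sqrt{b^2})/\sqrt{b^2}$, valid for future timelike $b^\mu$. Continue analytically to $b^\mu=(\beta,i\vec\lambda)$ and differentiate with respect to $\beta$. This gives
\begin{equation}\label{eq:FT}
\hat F_m(\vec\lambda)=\frac{\beta^2}{s^2}\,\psi(m).
\end{equation}
The prefactor does not depend on the mass, so Eq.~(\ref{eq:char}) implies $F_m*w_{m,M}=F_M$. This is Eq.~(\ref{eq:limit}) for $\vec a=0$.

For the flux term, note that $\vec v\,F_m=-T\vec\nabla F_m$. Derivatives commute with convolution, and hence
\begin{equation}
(\vec v\,F_m)*w_{m,M}=-T\,\vec\nabla\,(F_m*w_{m,M})=-T\,\vec\nabla F_M=\vec V F_M .
\end{equation}
This step is the convolution identity for logarithmic derivatives used by Stam and Blachman in information theory~\cite{Stam}. Equation~(\ref{eq:limit}) now follows for all $\vec a$. Since it holds element by element, it holds on any hypersurface and for any flow field.

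For uniqueness, let $U_h(\vec q)$ be the joint distribution of species and momentum transfer in any rule of the stated type. Equation~(\ref{eq:limit}) at $\vec a=0$ gives $\hat F_m\hat U_h=f_h\hat F_{M_h}$. Since $\hat F_m$ has no zeros, $U_h=f_hw_{m,M_h}$. This completes the proof.

\medskip
We next consider quarks out of equilibrium. By construction the fragmentation fractions equal $f_h$ for every input. Their independence of centrality and transport coefficients, found approximately in Ref.~\cite{LCNproc}, is thus exact here. The baryon abundance is that of statistical hadronization with the chosen spectrum, for instance the enlarged one of Ref.~\cite{HeRapp}.

The transfer of flow can also be obtained exactly. Let a bar denote the average over $\vec q$ for a given quark and a hadron of mass $M$, and let $g^{\mu\nu}={\rm diag}(1,-1,-1,-1)$.

\emph{For every quark momentum,}
\begin{align}
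\overline{P^\mu}&=p^\mu+\Delta\,u^\mu,\qquad
\sqrt{M^2+\vec p^{\,2}}\le E_p+\Delta\le\sqrt{M^2+\vec p^{\,2}+3\sigma^2},\label{eq:first}\\
\overline{P^\mu P^\nu}&=p^\mu p^\nu-\sigma^2g^{\mu\nu}
+C\left[u^\mu u^\nu+\tfrac12\left(\ell^\mu u^\nu+u^\mu\ell^\nu\right)\right],\qquad
C=M^2-m^2+4\sigma^2.\label{eq:second}
\end{align}
\emph{The push $\Delta$ is positive and strictly increasing with $M$. In the LRF $\ell^\mu=(0,\ell\,\vec p/|\vec p|)$ with $0<\ell<1$, and $\ell^\mu=0$ for $\vec p=0$.}

It suffices to check these relations in the LRF. There the mean of $\vec q$ vanishes and $\Delta=\overline{E_P}-E_p$. The lower bound in Eq.~(\ref{eq:first}) follows from the convexity of $E_P$ in $\vec P$. The upper bound follows from $\overline{E_P^2}=M^2+\vec p^{\,2}+3\sigma^2$. By Eq.~(\ref{eq:semi}), a hadron of mass $M'>M$ can be generated from one of mass $M$ by a second step of the same kind. That step has a positive push, so $\Delta$ increases with the mass.

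The $00$ component of Eq.~(\ref{eq:second}) is the value of $\overline{E_P^2}$ just given. The $ij$ components follow from $\overline{q^iq^j}=\sigma^2\delta^{ij}$. By axial symmetry the $0i$ components point along $\vec p$. Denoting this direction by $\parallel$, they define $\ell$ through $C\ell=2\,\overline{E_PP_\parallel}-2E_p|\vec p|$, which can be written in two ways:
\begin{equation}
C\ell=2|\vec p|\,\Delta+2\,\overline{E_P\,q_\parallel}
=C-\left[\,\overline{(E_P-P_\parallel)^2}-(E_p-|\vec p|)^2\right].
\end{equation}
For $q_\parallel>0$ the energy $E_P$ is larger than for the reflected transfer, which is equally probable. The first form therefore gives $\ell>0$. The bracket in the second form is positive because $\overline{E_P-P_\parallel}=E_p-|\vec p|+\Delta$. Hence $\ell<1$.

The mass ordering extends to whole distributions. Let $P_e$ be the laboratory component of the momentum along any direction in which the cell moves forward, $u_e\ge0$. Apply Eq.~(\ref{eq:first}) and Jensen's inequality to each of the two steps in Eq.~(\ref{eq:semi}). For every increasing convex function $\Phi$ one finds
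\begin{equation}\label{eq:order}
\Phi(p_e)\le\overline{\Phi(P_e)}\,\Big|_{M}\le\overline{\Phi(P_e)}\,\Big|_{M'}\qquad(m<M<M').
\end{equation}
In this sense the spectrum along the local flow hardens with the hadron mass, whatever the preceding transport. This is an exact counterpart of the mass-ordered bump seen in the hadron-to-quark ratios of Ref.~\cite{LCNproc}.

We now average Eq.~(\ref{eq:second}) over all hadronizing quarks. With $x$, $y$ and $T$ labeling transverse components in the laboratory,
\begin{align}
\langle P_T^2\rangle_h-\langle p_T^2\rangle_Q&=2\sigma_h^2+C_h\,\big\langle u_x(u_x+\ell_x)+u_y(u_y+\ell_y)\big\rangle,\label{eq:radial}\\
\langle P_T^2\cos2\phi\rangle_h-\langle p_T^2\cos2\phi\rangle_Q&=C_h\,\big\langle u_x(u_x+\ell_x)-u_y(u_y+\ell_y)\big\rangle.\label{eq:elliptic}
\end{align}
These formulas isolate the role of SMC's. The quark momenta enter the right-hand sides only through $\ell^\mu$, which is a positive multiple of $p^\mu-(u\cdot p)u^\mu$. A quark that lags behind the local transverse flow therefore gains less in Eq.~(\ref{eq:radial}) than one that moves with it.

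Suppose that the quarks hadronizing in each cell are distributed evenly under $\vec p\to-\vec p$. Then $\ell^\mu$ averages to zero, however far their energies are from thermal. The gain in Eq.~(\ref{eq:elliptic}) becomes $C_h\langle u_x^2-u_y^2\rangle$, with the same flow average for all species. Table~\ref{tab:C} shows that in this case a primary $\Lambda_c^+$ gains about 2.4 times as much as a primary $D^0$.

\begin{table}[h]
\centering
\caption{Coefficients of Eqs.~(\ref{eq:radial}) and (\ref{eq:elliptic}) for $m=1.5$ GeV and $T=155$ MeV, from Eq.~(\ref{eq:sigma}) and the expansion $R\,r(R)\simeq R-3T/2+15T^2/(8R)-15T^3/(8R^2)$.}\label{tab:C}
\begin{tabular}{lccccc}
\hline
 & $D^0$ & $D_s^+$ & $\Lambda_c^+$ & $\Xi_c$ & $\Omega_c^0$\\
\hline
$M_h$ (GeV) & 1.865 & 1.968 & 2.286 & 2.470 & 2.695\\
$\sigma_h^2$ (GeV$^2$) & 0.056 & 0.072 & 0.120 & 0.149 & 0.183\\
$C_h$ (GeV$^2$) & 1.45 & 1.91 & 3.46 & 4.45 & 5.75\\
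\hline
\end{tabular}
\end{table}

\medskip
Part of this pattern does not depend on our particular rule. Take any local rule and feed it with quarks distributed as $F_m$. Comparing the terms of order zero and one in $\vec a$ shows that Eq.~(\ref{eq:limit}) holds if and only if the hadrons are distributed as $f_hF_{M_h}$ and
\begin{equation}\label{eq:mart}
\langle\,\vec v\;|\,h,\vec P\,\rangle=\vec V .
\end{equation}
That is, the parents of hadrons with a given velocity must have that same velocity on average.

Now write the distribution of the hadronizing quarks in a cell as $(1+\vec a\cdot\vec v+\delta)F_m$, with $\int d^3p\,F_m\,\delta=0$. Here $\vec a$ may include a drift relative to the fluid. For any hadronic observable ${\cal O}(h,\vec P)$ and any local rule with the equilibrium limit,
\begin{equation}\label{eq:bound}
\big|\langle{\cal O}\rangle-\langle{\cal O}\rangle_{\vec a}\big|^2\le{\rm Var}_0({\cal O})\int d^3p\,F_m\,\delta^2 .
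\end{equation}
The subscripts $\vec a$ and $0$ refer to the right-hand side of Eq.~(\ref{eq:limit}) and to its value at $\vec a=0$. Indeed, the difference on the left is the average of $\delta(\vec p)\,[{\cal O}-\langle{\cal O}\rangle_0]$ for thermal input, and the Cauchy--Schwarz inequality applies.

For $\delta=0$ all such rules agree. They change the mean velocity relative to the fluid from $\vec a\,\langle v^2\rangle_m/3$ to $\vec a\,\langle V^2\rangle_{M_h}/3$, where the averages are thermal. The thermal velocity distribution is proportional to $\gamma^5e^{-\beta M\gamma}$ with $\gamma=(1-V^2)^{-1/2}$, so $d\langle V^2\rangle_M/dM=-\beta\,{\rm Cov}(V^2,\gamma)<0$. For this class of inputs, the equilibrium limit alone forces heavier hadrons to follow the fluid more closely.

Equation~(\ref{eq:mart}) also explains why step 3 involves an extra quantum. For thermal input and each species it gives the sum rule
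\begin{equation}
\left\langle\frac{p\cdot P}{E_p}\right\rangle_h=\big\langle E_P(1-\vec v\cdot\vec V)\big\rangle_h=\big\langle E_P(1-V^2)\big\rangle_h=M_h\,r(M_h).
\end{equation}
Suppose that every hadron were formed by on-shell $2\to1$ recombination, with one partner mass for each species. Then $p\cdot P$ would be the constant $c_h=(M_h^2+m^2-m_l^2)/2$, with $0<c_h<M_h^2$. Dividing by $c_h$ and summing over species would require
\begin{equation}
\sum_hf_h\,\frac{M_h\,r(M_h)}{c_h}=\frac{r(m)}{m}.
\end{equation}
Both sides are analytic in $T$. For $T\to\infty$ one has $r(R)\simeq\beta R/2$, and their ratio tends to $\sum_hf_hM_h^2/c_h>1$. At fixed masses, a purely $2\to1$ local rule can therefore have the equilibrium limit at most at isolated temperatures.

\medskip
At high momentum hadronization should reduce to vacuum fragmentation. To include this, one can hand some or all of the quarks with $E_p>E_c$ to any fragmentation scheme. Equations~(\ref{eq:first})--(\ref{eq:elliptic}) then apply to the recombining quarks, and each fragmentation fraction changes by at most the fraction of quarks handed over.

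For thermal input the effect is exponentially small. The angular average of $|1+\vec a\cdot\vec v|$ is at most $\max(1,|\vec a|)$. Hence the yield per quark in any bin of species and momentum differs from its equilibrium value by at most $\epsilon\,\max(1,|\vec a|)$, where
\begin{equation}\label{eq:eps}
\epsilon=\int_{E_p>E_c}d^3p\,F_m\le\frac{E_c^2+2E_cT+2T^2}{m^2}\,\sqrt{\frac{2m}{\pi T}}\;e^{-(E_c-m)/T}.
\end{equation}
We used $|\vec p|\le E_p$ and $K_2(z)\ge\sqrt{\pi/2z}\,e^{-z}$. For the parameters of Table~\ref{tab:C} and $E_c\ge4$ GeV, this absolute error is $\epsilon<2\cdot10^{-6}$.

Some error of this kind is unavoidable. \emph{No local rule in which $|\vec P|\le|\vec p|$ for all $|\vec p|$ above some $p_0$ satisfies Eq.~(\ref{eq:limit}) exactly.}

Suppose that one did, take quarks distributed as $F_m$, and let $v_0<1$ be the quark speed at $p_0$. The variable $1-\vec v\cdot\vec V/|\vec V|$ is positive, and it is at least $1-v_0$ for parents with $|\vec p|\le p_0$. By Eq.~(\ref{eq:mart}) its mean at fixed $h$ and $\vec P$ is $1-|\vec V|$. The fraction of hadrons with such a slow parent is therefore at most $(1-|\vec V|)/(1-v_0)$, which vanishes at large $|\vec P|$. All other hadrons have $|\vec P|\le|\vec p|$. The ratio of the two tails thus cannot tend to a limit above one. The thermal distributions, however, give
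\begin{equation}
\lim_{L\to\infty}\frac{{\rm Prob}(|\vec P|>L)}{{\rm Prob}(|\vec p|>L)}=\sum_hf_h\,\frac{m^2K_2(\beta m)}{M_h^2K_2(\beta M_h)}>1,
\end{equation}
because $Y_\beta(R)$ is decreasing. This is a contradiction.

We close with the limits of these results. The distribution $w_{m,M}$ is fixed by consistency and is not derived from QCD. The partners selected in step 3 carry Boltzmann weights at fixed $q^\mu$, but they are not an unbiased thermal sample, and the back-reaction on the fluid is neglected. Equations~(\ref{eq:radial}) and (\ref{eq:elliptic}) concern weighted moments of primary hadrons. A comparison with $p_T$-differential data, such as the $\Lambda_c^+$ elliptic flow measured by ALICE~\cite{ALICE}, requires a transport simulation with resonance decays and a tuned matching to fragmentation, which we have not performed. In such a calculation, any departure of the primary hadrons from equilibrium beyond the error~(\ref{eq:eps}) would come from the quark distribution on the hypersurface and not from the hadronization step.

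\end{document}
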